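\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}

\begin{document}

\title{Ellipsoidal billiard with harmonic potential: Counting the degenerate trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The isotropic harmonic oscillator confined by a hard ellipsoidal wall is studied in arbitrary dimension $d$. Invariant tori of the same type are called degenerate if they share the energy and the winding numbers. Pairs of such tori have been observed in the plane, but their number has not been established. We show that the Hessian of the energy with respect to the actions is diagonal in the caustic parameters and is nonsingular on every regular torus. The frequencies determine the torus within its type, so degenerate periodic orbits always have different periods. For $d=2$ we prove that each energy level contains at most one twistless torus, and we find the exact number of tori for every energy and winding number; it never exceeds two. This bound fails in higher dimensions. Exactly one of the $2^{d-1}$ types of motion is free of degeneracy, and almost every ellipsoid carries $d$ mutually degenerate periodic tori.
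\end{abstract}

\maketitle

\section{Introduction}

Integrable billiards are standard models of confined particles and common starting points for perturbative and semiclassical calculations. Much of their behavior depends on how the frequencies change from one invariant torus to another. The Kolmogorov-Arnold-Moser theory assumes either Kolmogorov's condition, that the frequencies are local coordinates on the set of tori, or the isoenergetic condition, that their ratios are local coordinates at fixed energy \cite{Arnold}. The Berry-Tabor trace formula requires the second condition, together with a list of all the tori having a given energy and given winding numbers \cite{BerryTabor}.

For a free particle in an ellipsoid these questions are well understood. Popov and Topalov proved nondegeneracy on a dense set of tori for two types of motion in three dimensions \cite{PopovTopalov}, and Casas and Ram\'{\i}rez-Ros studied the global behavior of the frequency map \cite{Casas}. Dragovi\'c and Radnovi\'c then expressed the winding numbers through equilibrium measures and proved that they determine the caustics within each type, in every dimension \cite{DR}. An attracting harmonic potential preserves the integrability but destroys this uniqueness. Barrera, Ruz-Cuen, and Guti\'errez-Vega found that, in an ellipse, two different rotational tori can have the same energy and winding number \cite{BRG}. They called the corresponding trajectories degenerate.

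In this paper, we determine the extent of this phenomenon for ellipsoids with distinct axes in any dimension $d\geq2$. There are four results.
\begin{enumerate}
\item Within each type of motion, the winding numbers and the mean time between bounces determine the torus.
\item Kolmogorov's condition holds on every regular torus. The Hessian of the energy has an explicit diagonal form, and its signature is read off from the type.
\item In the plane, degenerate tori come exactly in pairs. They occur precisely above a threshold winding number, which belongs to the only twistless torus of the energy level.
\item Degeneracy occurs in all types of motion but one. Almost every ellipsoid has $d$ mutually degenerate periodic tori.
\end{enumerate}

The separability of the system goes back to Jacobi \cite{Jacobi}. Wiersig described its energy surfaces in three dimensions \cite{Wiersig}, and Fedorov integrated the billiard map in theta functions \cite{Fedorov}. The topology and geometry of the planar case were analyzed by Radnovi\'c \cite{Radnovic} and by Jaud and Zhao \cite{JaudZhao}. Our tools also have antecedents. We deform a set of intervals while keeping their harmonic measures fixed. Such deformations were studied by Dragovi\'c and Shramchenko under the name isoharmonic \cite{DS}, and they are close to the isoperiodic flows of Refs.~\cite{GS,AG}. The comparison argument of Sec.~\ref{sec:unique} is of the kind used by Totik for equilibrium measures \cite{Totik}. Nondegeneracy theorems for hyperelliptic frequencies \cite{BK} and metrics that are diagonal in the branch points \cite{Dubrovin} are familiar in soliton theory.

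The closest earlier work is Ref.~\cite{BRG}. It gives closed formulas for the planar winding number and period, and it infers the existence and location of degenerate pairs from plots of the winding number. It does not bound their multiplicity, give the threshold, or consider $d>2$. The second close antecedent is Ref.~\cite{DR}. If the outermost caustic is held fixed, a M\"obius transformation reduces our formula for the winding numbers, and their injectivity, to the results of that paper. At fixed energy, however, the outermost caustic moves, and our four results concern this additional degree of freedom.

\section{Statement of the problem}

A particle of unit mass moves with the Hamiltonian
\begin{equation}
H=\tfrac12|\mathbf p|^2+\tfrac12\omega^2|\mathbf x|^2,\qquad \omega>0,
\end{equation}
and is reflected elastically at the ellipsoid
\begin{equation}
\sum_{i=1}^d\frac{x_i^2}{a_i}=1,\qquad 0<a_1<\dots<a_d .
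\end{equation}
Orbits that do not reach the wall are ellipses of period $2\pi/\omega$ and will be ignored. We also leave out the singular level sets, such as the focal trajectories in the plane. The remaining orbits fill \emph{regular} tori, which fall into $2^{d-1}$ types according to their caustics.

Tori related by the reflections $x_i\to-x_i$ are counted once. In the plane this identifies the two senses of rotation. Distinct tori are \emph{degenerate} if they have the same type, energy, and winding numbers. A torus is \emph{twistless} if the isoenergetic condition fails on it.

\section{Formulation in elliptic coordinates}

\subsection{Constants of motion}

The elliptic coordinates $\lambda_0\leq a_1\leq\lambda_1\leq\dots\leq\lambda_{d-1}\leq a_d$ are the roots of $\sum_i x_i^2/(a_i-\lambda)=1$. The billiard is the region $\lambda_0\geq0$. With $A(\lambda)=\prod_{i=1}^d(a_i-\lambda)$, the energy is
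\begin{gather}
E=\frac{\omega^2}{2}\Big(\sum_kK_k+\sum_ia_i-\sum_k\lambda_k\Big),\\
K_k=\frac{4A(\lambda_k)\,p_k^2}{\omega^2\prod_{l\neq k}(\lambda_l-\lambda_k)}\geq0,\nonumber
\end{gather}
where $p_k$ is conjugate to $\lambda_k$. The Hamilton-Jacobi equation separates \cite{Jacobi,Fedorov} as
\begin{equation}
p_k^2=-\frac{\omega^2P(\lambda_k)}{4A(\lambda_k)},\qquad
P(\lambda)=\prod_{j=0}^{d-1}(c_j-\lambda).
\label{sep}
\end{equation}
A reflection only reverses $p_0$, so the $c_j$ are constants of motion of the billiard. They are the parameters of the confocal caustics.

Equation (\ref{sep}) is equivalent to
\begin{equation}
\frac{P(\lambda)}{\prod_k(\lambda_k-\lambda)}=1+\sum_k\frac{K_k}{\lambda-\lambda_k}.
\end{equation}
Hence the $c_j$ are real and satisfy $c_0\leq\lambda_0\leq c_1\leq\dots\leq c_{d-1}\leq\lambda_{d-1}$. Expanding at large $\lambda$ gives
\begin{equation}
E=\frac{\omega^2}{2}\Big(\sum_{i=1}^da_i-\sum_{j=0}^{d-1}c_j\Big).
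\label{E}
\end{equation}

\subsection{Classification of the trajectories}

Put $a_0=0$. The regular tori are those with
\begin{gather}
c_0<0<c_1<\dots<c_{d-1},\nonumber\\
a_{k-1}<c_k<a_{k+1},\quad c_k\neq a_k\qquad(1\leq k\leq d-1).
\label{regular}
\end{gather}
The caustic $c_0$ lies outside the wall and is touched by the continuations of the arcs. The \emph{type} of a torus is the list of signs
\begin{equation}
\epsilon_k=\operatorname{sgn}(c_k-a_k),\qquad 1\leq k\leq d-1,
\end{equation}
and we set $\epsilon_0=+1$. For $d=2$, the motion is rotational if $\epsilon_1=-1$ and librational if $\epsilon_1=+1$.

We define the \emph{gaps} $I_0=(-\infty,c_0]$, $I_d=[a_d,\infty)$, and, for $1\leq k\leq d-1$, the closed interval $I_k$ with ends $a_k$ and $c_k$. Conditions (\ref{regular}) say that the gaps have positive length, are disjoint and ordered, and leave the origin between $I_0$ and $I_1$. The open interval between $I_k$ and $I_{k+1}$ is the \emph{band} $B_k$. The coordinate $\lambda_k$ oscillates over $B_k^+=B_k\cap(0,\infty)$, which differs from $B_k$ only for $k=0$.

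Let $y(\lambda)=\sqrt{-A(\lambda)P(\lambda)}$ be the branch that is analytic in the upper half plane and positive on $B_0$. It is imaginary on the gaps. On $B_k$ it has the sign $(-1)^k$, as does $A$, and
\begin{equation}
y\sim i(-\lambda)^d\qquad(\lambda\to\infty).
\label{yinf}
\end{equation}

\subsection{Action variables}

The actions of the billiard, reduced by the coordinate reflections, are
\begin{equation}
J_k=\frac1\pi\int_{B_k^+}|p_k|\,\mathrm d\lambda
=\frac{\omega}{2\pi}\int_{B_k^+}\frac{y}{A}\,\mathrm d\lambda .
\label{J}
\end{equation}
Within each type, the unreduced actions differ from these by a constant invertible linear map, which affects none of our conclusions. A variation $\delta c$ produces
\begin{equation}
\delta J_k=-\frac{\omega}{4\pi}\,b_k,\qquad
b_k\equiv\int_{B_k^+}\frac{\delta P}{y}\,\mathrm d\lambda .
\label{dJ}
\end{equation}
If all the $b_k$ vanish, then $\delta P$ has $d$ zeros. Since its degree is below $d$, this forces $\delta c=0$. The actions are therefore local coordinates on the set of tori.

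The frequencies are $\Omega_k=\partial E/\partial J_k$. Each oscillation of $\lambda_0$ contains one bounce, so the mean time between bounces and the winding numbers are
\begin{equation}
\tau=\frac{2\pi}{\Omega_0},\qquad
w_k=\frac{\Omega_k}{2\Omega_0}\quad(1\leq k\leq d-1).
\end{equation}
For $d=2$, $w_1$ is the winding number of Ref.~\cite{BRG}. If $w=(w_1,\dots,w_{d-1})$ is rational, the orbits close after a number $m$ of bounces fixed by $w$ and the type, and their period is $m\tau$.

\section{Frequencies and harmonic measures}

Regard the gaps as grounded plates in the complex $\lambda$ plane, and place a unit charge at the origin. Let $\mu_k>0$ be the fraction of the induced charge carried by $I_k$, that is, the harmonic measure of $I_k$ at the origin \cite{Ransford}. We have $\sum_{k=0}^d\mu_k=1$.

For a given variation $\delta c$, consider
\begin{equation}
h(\lambda)=\operatorname{Re}\int_{c_0}^{\lambda}\frac{\delta P}{y}\,\mathrm d\lambda
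\end{equation}
in the upper half plane, and extend it by $h(\bar\lambda)=h(\lambda)$. The integrand is real on the bands, so $h$ is harmonic across them. It is imaginary on the gaps, so $h$ takes a constant value $h_k$ on $I_k$. By Eq.~(\ref{yinf}), the integrand equals $i\sigma/\lambda+O(\lambda^{-2})$ at infinity, where $\sigma=\sum_j\delta c_j$. Thus $h$ is bounded, and
\begin{equation}
h_d-h_0=\pi\sigma,\qquad h(0)=\sum_{k=0}^d\mu_kh_k .
\end{equation}

Now $b_0=h_1-h(0)$ and $b_k=h_{k+1}-h_k$ for $k\geq1$. Eliminating the $h_k$, we get
\begin{equation}
b_0+\sum_{k=1}^{d-1}(1-\mu_1-\dots-\mu_k)\,b_k=\pi\mu_0\sigma .
\end{equation}
We insert Eq.~(\ref{dJ}) and $\sigma=-2\delta E/\omega^2$, and compare with $\delta E=\sum_k\Omega_k\delta J_k$. The result is
\begin{equation}
\theta\equiv\omega\tau=\pi\mu_0,\qquad
2w_k=1-\mu_1-\dots-\mu_k .
\label{freq}
\end{equation}
Fixing the winding numbers therefore amounts to fixing $\mu_1,\dots,\mu_{d-1}$.

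Two elementary limits will be used. First, if a finite gap $I_k$ shrinks to the point $a_k$, then $\mu_k\to0$ uniformly in the other gaps, because $\mu_k$ is at most the harmonic measure of $I_k$ in the complement of $I_k\cup I_d$. Second, if $I_0$ or $I_1$ approaches the origin while the other gaps stay away from it, its harmonic measure tends to $1$.

\section{Curves of constant winding numbers}

\subsection{Displacement of the caustics}

Let $Q$ be the polynomial of degree at most $d-1$ with
\begin{equation}
Q(0)=y(0),\quad \int_{B_k}\frac{Q\,\mathrm d\lambda}{\lambda y}=0\quad(1\leq k\leq d-1).
\label{Qdef}
\end{equation}
The integral conditions force a zero $z_k$ in each of these bands. A solution of the homogeneous system would thus have $d$ zeros and vanish. Hence $Q$ exists, is unique, depends analytically on $c$, and equals $y(0)\prod_k(1-\lambda/z_k)$.

In the upper half plane, define
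\begin{equation}
G(\lambda)=-\int_{a_d}^\lambda\frac{Q\,\mathrm d\lambda}{\lambda y}.
\label{G}
\end{equation}
Its real part vanishes on $I_1,\dots,I_d$ by Eq.~(\ref{Qdef}). It also vanishes on $I_0$, because $G$ is analytic in $1/\lambda$ at infinity. Moreover, $G+\log\lambda$ is regular at the origin. Therefore $\operatorname{Re}G$ is the Green's function of the electrostatic problem, in its standard form \cite{Widom}. The harmonic measure on the gaps is $-\mathrm d(\operatorname{Im}G)/\pi$. Consequently $G(\infty)=-i\pi\mu_d$, and on the bands $\operatorname{Im}G/\pi$ is an integer combination of $1,\mu_1,\dots,\mu_{d-1}$.

Take any variation $\dot c$ with $\dot w=0$, and let $\dot G$ be the variation of $G$ at fixed $\lambda$. A prime will denote $\partial/\partial\lambda$. The function $y\dot G$ has the following properties:
\begin{itemize}
\item It is real on the real axis, since both factors are real on the bands and imaginary on the gaps. It is regular at the origin.
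\item Near an end $e$ of a gap, $G-G(e)$ is $\sqrt{\lambda-e}$ times an analytic function of $\lambda$ and $c$. Hence $\dot G=-\dot e\,G'+O(1)$. It follows that $y\dot G$ vanishes at $a_1,\dots,a_d$ and equals $\dot c_jQ(c_j)/c_j$ at $c_j$.
\item At infinity, $\dot G\to-i\pi\dot\mu_d=i\pi\dot\mu_0=i\dot\theta$, so that $y\dot G\sim-\dot\theta(-\lambda)^d$.
\end{itemize}
By Schwarz reflection and Liouville's theorem, $y\dot G$ is a polynomial of degree at most $d$. Its zeros and leading coefficient give
\begin{equation}
y\dot G=-\dot\theta A .
\label{Gdot}
\end{equation}
Evaluating at $\lambda=c_j$, we obtain
\begin{equation}
\dot c_j=v_j\dot\theta,\qquad v_j\equiv-\frac{c_jA(c_j)}{Q(c_j)} .
\label{flow}
\end{equation}

In particular, $\dot w=0$ and $\dot\theta=0$ imply $\dot c=0$. Thus $(\theta,w)$ are local coordinates everywhere, and the level sets of $w$ are analytic curves, which we call iso-$w$ curves. From now on the dot means $\partial/\partial\theta$ at fixed $w$.

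For $k\geq1$, exactly $k-1$ zeros of $Q$ lie below $c_k$. The number of zeros of $A$ below $c_k$ is $k$ if $\epsilon_k=+1$ and $k-1$ if $\epsilon_k=-1$. Both polynomials are positive at $c_0<0$. Hence
\begin{equation}
\operatorname{sgn}v_j=\epsilon_j\qquad(0\leq j\leq d-1),
\label{sign}
\end{equation}
and the gaps $I_0,\dots,I_{d-1}$ all grow with $\theta$. By Eq.~(\ref{E}),
\begin{equation}
\dot E=-\frac{\omega^2}{2}V,\qquad V\equiv\sum_{j=0}^{d-1}v_j .
\label{V}
\end{equation}
A torus is twistless exactly when $V=0$.

\subsection{Uniqueness of the torus with given frequencies}
\label{sec:unique}

Join $I_0$ and $I_d$ through infinity into a single plate. There are then $d$ plates, each with one movable end, and $w$ determines the harmonic measure of every one of them.

Let $c\neq\tilde c$ have the same type and the same $w$. After exchanging them if necessary, the family $\mathcal S$ of plates that are strictly larger for $\tilde c$ is not empty. We claim that it contains all the plates.

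Suppose it does not. Let $u(\lambda)$ and $\tilde u(\lambda)$ be the harmonic measures of the union of the plates in $\mathcal S$ for the two configurations. On the enlarged plates, $\tilde u=1\geq u$, with strict inequality just beyond the old ends. On the other plates of $c$, which contain the corresponding plates of $\tilde c$, we have $\tilde u\geq0=u$. Elsewhere $\tilde u-u$ is harmonic. The maximum principle gives $\tilde u(0)>u(0)$, which contradicts the equality of the winding numbers. This proves the claim. In particular, $c_0\neq\tilde c_0$.

Next, follow an iso-$w$ curve in the direction of decreasing $c_0$. By Eq.~(\ref{sign}) the gaps shrink. The curve could end at a finite $c_0$ only if some $I_k$ shrank to a point, and this is impossible because $\mu_k>0$ is constant. Every iso-$w$ curve therefore reaches $c_0=-\infty$. Two such curves with the same type and the same $w$ would contain distinct points with equal $c_0$, which we have just excluded.

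\medskip
\noindent\textbf{Result 1.} \emph{The regular tori of a given type with given winding numbers, if there are any, form a single analytic curve. Along it, $c_0$ and all the distances $|c_k-a_k|$ increase strictly with $\tau$. At one end, $c_0\to-\infty$ and $E\to+\infty$. The frequency map is thus injective on each type, and degenerate periodic tori have different periods.}
\medskip

It also follows that the rotational orbits with equal periods and different energies reported in Ref.~\cite{BRG} never share their winding number.

\subsection{Hessian of the energy}

In the coordinates $c$, the Hessian of $E(J)$ is the quadratic form with coefficients
\begin{equation}
\mathcal H_{ij}=\sum_k\partial_i\Omega_k\,\partial_jJ_k,\qquad \partial_j=\frac{\partial}{\partial c_j}.
\end{equation}
By Eq.~(\ref{E}), we have
\begin{equation}
\sum_k\Omega_k\,\partial_jJ_k=-\frac{\omega^2}{2}\quad\text{for every }j.
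\label{const}
\end{equation}
Differentiation gives $\mathcal H_{ij}=-\sum_k\Omega_k\partial_i\partial_jJ_k$.

Each action is half of an integral along a contour that avoids the branch points. For $k\geq1$ it is a loop around $B_k$. For $k=0$ it is a path that leaves the origin, circles the right end of $B_0$, and returns. We may therefore differentiate under the integral sign. Since $\partial_jy=y/[2(c_j-\lambda)]$, the actions satisfy the Euler-Poisson-Darboux equations
\begin{equation}
2(c_j-c_i)\,\partial_i\partial_jJ_k=\partial_iJ_k-\partial_jJ_k\qquad(i\neq j).
\end{equation}
Together with Eq.~(\ref{const}), these give $\mathcal H_{ij}=0$ for $i\neq j$.

To find the diagonal entries, note that at fixed $w$ all the frequencies are proportional to $1/\theta$. Hence $\sum_iv_i\partial_i\Omega_k=-\Omega_k/\theta$. Multiplying by $\partial_jJ_k$ and summing over $k$ yields $v_j\mathcal H_{jj}=\omega^2/(2\theta)$.

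\medskip
\noindent\textbf{Result 2.} \emph{On every regular torus,}
\begin{equation}
\sum_{k,l}\frac{\partial^2E}{\partial J_k\partial J_l}\,\mathrm dJ_k\,\mathrm dJ_l
=\frac{\omega}{2\tau}\sum_{j=0}^{d-1}\frac{(\mathrm dc_j)^2}{v_j}.
\label{hess}
\end{equation}
\emph{The Hessian is never singular, so Kolmogorov's condition holds without exception. Its number of negative eigenvalues is the number of indices $k$ with $\epsilon_k=-1$.}

\subsection{Second derivative of the energy}

To count degenerate tori we need $\dot V$. Define
\begin{equation}
\rho=-\frac{A}{y},\qquad W=-\frac{Q}{\lambda A}.
\end{equation}
Then $\rho^2=-A/P$ and $W(c_j)=1/v_j$. Equations (\ref{G}) and (\ref{Gdot}) become $G'=-W\rho$ and $\dot G=\rho$. Equality of the mixed derivatives gives $\dot W=-\rho'/\rho-W\dot\rho/\rho$, that is,
\begin{equation}
\dot W(\lambda)=-\frac12\sum_{i=1}^d\frac1{\lambda-a_i}
+\frac12\sum_{l=0}^{d-1}\frac{1-v_lW(\lambda)}{\lambda-c_l}.
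\end{equation}
At $\lambda=c_j$, the term $l=j$ has the limit $-v_jW'(c_j)/2$, where
\begin{equation}
v_jW'(c_j)=\sum_{k=1}^{d-1}\frac1{c_j-z_k}-\frac1{c_j}-\sum_{i=1}^d\frac1{c_j-a_i}.
\end{equation}

The derivative of $W(c_j)=1/v_j$ along the curve is $\dot W(c_j)+v_jW'(c_j)=-\dot v_j/v_j^2$. Substituting, we find
\begin{align}
\dot v_j&=v_j^2R_j+\frac12\sum_{l\neq j}\frac{v_j(v_l-v_j)}{c_j-c_l},\\
R_j&\equiv\frac1{2c_j}+\sum_{i=1}^d\frac1{c_j-a_i}-\frac12\sum_{k=1}^{d-1}\frac1{c_j-z_k}.\nonumber
\end{align}
The products $v_jv_l$ cancel in pairs in the sum over $j$, and we are left with
\begin{equation}
\dot V=\sum_jv_j^2R_j-\frac12\sum_{j<l}\frac{v_j^2-v_l^2}{c_j-c_l}.
\label{Vdot}
\end{equation}

\section{Degenerate trajectories in the ellipse}

Let $d=2$, and write $w=w_1$, $z=z_1$, $f^2=a_2-a_1$, and $s=c_0+c_1$. The shape parameter $\gamma_0$ and the constants of motion $\beta,\gamma$ of Ref.~\cite{BRG} are
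\begin{gather}
\gamma_0=\frac{a_1}{f^2},\qquad
\beta=\frac{\omega^2f^2}{2E}=\frac{f^2}{a_1+a_2-s},\nonumber\\
\gamma=\frac{\beta}{f^4}(a_1-c_0)(a_1-c_1).
\end{gather}
An energy level is a line of constant $s$, along which $\gamma$ decreases with $c_1$. The values $s=0$ and $s=a_1$ correspond to
\begin{equation}
\beta_e=\frac1{2\gamma_0+1},\qquad \beta_f=\frac1{\gamma_0+1}.
\end{equation}

Enlarging $I_0$ cannot increase $\mu_1$, so $\partial_0w\geq0$. In addition, $v_0\partial_0w+v_1\partial_1w=0$, and the gradient of $w$ never vanishes. Hence $\partial_0w>0$. The derivative along an energy level is $\mathcal D=\partial_1-\partial_0$, and
\begin{equation}
\mathcal Dw=-\frac{\partial_0w}{v_1}\,V .
\label{Dw}
\end{equation}

\subsection{Rotational orbits}

Here $c_0<0<c_1<a_1<z<a_2$. These orbits exist for $s<a_1$, with $\max(0,s)<c_1<a_1$. Since $v_1<0$, the sign of $\mathcal Dw$ is that of
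\begin{equation}
V=|c_0|\,\phi(c_0)-c_1\phi(c_1),\qquad \phi=A/Q .
\end{equation}
For $\lambda<a_1$ the function $\phi$ is positive and decreasing, because
\begin{equation}
\frac{\phi'}{\phi}=\frac1{z-\lambda}-\frac1{a_1-\lambda}-\frac1{a_2-\lambda}<0 .
\end{equation}
Therefore $V>0$ whenever $s\leq0$.

Suppose now that $V=0$ at some torus. Then $s>0$ and $v_1=-v_0$, and Eq.~(\ref{Vdot}) reduces to
\begin{multline}
\frac{\dot V}{v_0^2}=\frac{s}{2c_0c_1}\\
-\sum_{j=0}^1\left[\frac1{a_1-c_j}+\frac1{a_2-c_j}-\frac1{2(z-c_j)}\right].
\label{key}
\end{multline}
The first term is negative, and each bracket is positive since $z>a_1$. Thus $\dot V<0$. At this torus $\mathcal DV=-\dot V/v_0>0$, and Eq.~(\ref{Dw}) gives $\mathcal D^2w>0$. Every critical point of $w$ on an energy level is therefore a nondegenerate minimum. Two minima would be separated by a maximum, so there is at most one.

The values of $w$ at the ends of the level follow from $2w=1-\mu_1$:
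\begin{itemize}
\item As $c_1\to a_1$, the gap $I_1$ closes and $w\to1/2$.
\item If $s<0$ and $c_1\to0$, then $I_1$ reaches the origin and $w\to0$.
\item If $s=0$ and $c_1\to0$, we rescale $\lambda$ by $c_1$. The gaps $I_0$ and $I_1$ tend to $(-\infty,-1]$ and $[1,\infty)$, while $I_2$ recedes to infinity. By symmetry, $\mu_1\to1/2$ and $w\to1/4$.
\item If $s>0$ and $c_1\to s$, then $I_0$ reaches the origin and $w\to1/2$.
\end{itemize}

For $0<s<a_1$, the function $w<1/2$ tends to $1/2$ at both ends, so it has exactly one minimum $w_*(s)$. The minimum is nondegenerate. Hence $w_*$ is analytic, with $\mathrm dw_*/\mathrm ds=\partial_0w>0$.

As $s\to a_1$, the gap $I_1\subset[s,a_1]$ closes and $w_*\to1/2$. To find the other limit, regard $w$ as a function of $(c_0,c_1)$. For $s>0$ we have $w(s-c_1,c_1)>w(-c_1,c_1)>1/4$. On the other hand, $\lim_{s\to0}w_*\leq w(-c_1,c_1)$ for every $c_1\in(0,a_1)$. Letting $c_1\to0$ shows that $w_*\to1/4$ as $s\to0$.

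By Eqs.~(\ref{Qdef}) and (\ref{flow}), the minimum is located at the only root on the energy level of
\begin{equation}
\sum_{j=0}^1\frac{c_jA(c_j)}{z-c_j}=0,\qquad
z=\frac{\int_{a_1}^{a_2}\mathrm d\lambda/y}{\int_{a_1}^{a_2}\mathrm d\lambda/(\lambda y)} .
\label{twistless}
\end{equation}

\subsection{Librational orbits}

These orbits exist for $s<a_2$, that is, for $\beta<1/\gamma_0$, with $\max(a_1,s)<c_1<a_2$. Both $v_0$ and $v_1$ are positive, so Eq.~(\ref{Dw}) gives $\mathcal Dw<0$.

At the lower end, either $I_1$ closes or $I_0$ reaches the origin, and $w\to1/2$. At the upper end the band $B_1$ closes. The map $\lambda\mapsto1/\lambda$ then takes the gaps onto the interval $[1/c_0,1/a_1]$ and the harmonic measure to its arcsine distribution. Thus $w\to w_c$, where
\begin{equation}
\sin^2\pi w_c=\frac{1/a_2-1/c_0}{1/a_1-1/c_0}=\frac{\gamma_0(\beta+1)}{\gamma_0+1}.
\end{equation}
This is the cutoff obtained from elliptic integrals in Ref.~\cite{BRG}.

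\subsection{Number of tori}

The two preceding subsections give the complete count.

\medskip
\noindent\textbf{Result 3.} \emph{In every noncircular ellipse, the regular tori with given $\beta>0$ and given $w$ are the following, and there are no others.}
\begin{itemize}
\item \emph{For $\beta<\beta_e$, one rotational torus for each $w\in(0,1/2)$.}
\item \emph{For $\beta=\beta_e$, one rotational torus for each $w\in(1/4,1/2)$.}
\item \emph{For $\beta_e<\beta<\beta_f$, one rotational torus for $w=w_*(\beta)$, and exactly two for each $w\in(w_*(\beta),1/2)$.}
\item \emph{For $\beta<1/\gamma_0$, one librational torus for each $w\in(w_c,1/2)$.}
\end{itemize}
\emph{The threshold $w_*(\beta)$ is analytic and increases strictly from $1/4$ to $1/2$. The tori with $w=w_*(\beta)$, given by Eq.~(\ref{twistless}), are the only twistless tori.}
\medskip

By Result 1, the member of a degenerate pair with the larger inner caustic has the longer mean time between bounces.

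\section{Degenerate trajectories in higher dimensions}

If all the $\epsilon_k$ equal $+1$, Eq.~(\ref{sign}) gives $V>0$. The energy is then strictly monotonic on the curve of Result 1, so this type has no degenerate or twistless tori. For the other types we construct iso-$w$ curves on which the energy oscillates. We work near the oscillation along the longest axis that just reaches the wall, where
\begin{equation}
q=-c_0,\qquad \ell_k=|c_k-a_k|
\end{equation}
are all small. The ellipsoid is fixed, and the indices $k,l$ run from $1$ to $d-1$.

\subsection{Narrow gaps}

The function $\zeta(\lambda)=\sqrt{(\lambda+q)/(a_d-\lambda)}$ maps the complement of $I_0\cup I_d$ onto the right half plane. For $\lambda,\xi\in(c_0,a_d)$, the Green's function of this complement is
\begin{equation}
g(\lambda,\xi)=\log\left|\frac{\zeta(\lambda)+\zeta(\xi)}{\zeta(\lambda)-\zeta(\xi)}\right| .
\end{equation}
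Let $\mathrm d\mu$ be the harmonic measure of the full configuration. The vanishing of the potential on the plate $I_k$ reads
\begin{equation}
g(\lambda,0)=\sum_l\int_{I_l}g(\lambda,\xi)\,\mathrm d\mu(\xi),\qquad\lambda\in I_k .
\label{ground}
\end{equation}

Introduce the constants
\begin{gather}
\zeta_k=\sqrt{\frac{a_k}{a_d-a_k}},\qquad r_k=\frac{4a_k(a_d-a_k)}{a_d},\nonumber\\
g_{kl}=\log\left|\frac{\zeta_k+\zeta_l}{\zeta_k-\zeta_l}\right|\qquad(k\neq l).
\end{gather}
Let $q$ and all the $\ell_k$ tend to zero, at arbitrary rates. Then $g=g_{kl}+o(1)$ uniformly on $I_k\times I_l$, and $g=\log(r_k/|\lambda-\xi|)+o(1)$ uniformly on $I_k\times I_k$.

We average Eq.~(\ref{ground}) over the arcsine distribution of $I_k$. For every $\xi\in I_k$, the average of $\log|\lambda-\xi|$ is $\log(\ell_k/4)$. This gives
\begin{multline}
\frac{2\sqrt{q/a_d}}{\zeta_k}\,[1+O(q+\ell_k)]
=\mu_k\Big[\log\frac{4r_k}{\ell_k}+o(1)\Big]\\
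+\sum_{l\neq k}\mu_l\,[g_{kl}+o(1)].
\label{narrow}
\end{multline}
All the terms on the right are positive, so each $\mu_l$ is $o(\sqrt q)$. The last sum is then negligible at leading order, and
\begin{equation}
\mu_k=\frac{2\sqrt{q/a_d}}{\zeta_k\,|\log\ell_k|}\,[1+o(1)].
\label{crude}
\end{equation}

\subsection{Energy along an iso-$w$ curve}

Fix a type, numbers $\kappa_k\geq0$, and $t_0>0$. For a large parameter $N$ and a fixed $t\in(0,t_0]$, we look for a torus with
\begin{equation}
\mu_k=\frac{2e^{-Nt_0}}{\zeta_k(N+\kappa_k)},\qquad q=a_d\,t^2e^{-2Nt_0}.
\label{choice}
\end{equation}
Consider the box $Nt/2\leq|\log\ell_k|\leq2Nt$ at this value of $q$. By Eq.~(\ref{crude}), the ratio of the actual $\mu_k$ to the prescribed one tends uniformly to $2$ on one of the two faces of index $k$, and to $1/2$ on the opposite face. For large $N$, the Poincar\'e-Miranda theorem \cite{Kulpa} therefore gives a solution in the box. The prescribed $\mu_k$ do not depend on $t$. By Result 1, the tori obtained for different $t$ lie on one iso-$w$ curve, where they are ordered by $t$.

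We now divide Eq.~(\ref{narrow}) by $\mu_k$. The left side becomes $(N+\kappa_k)t+o(1)$, because $q$ and $\ell_k$ are exponentially small in $N$. Also, $\mu_l/\mu_k\to\zeta_k/\zeta_l$. Hence
\begin{gather}
\ell_k=[D_k+o(1)]\,e^{-(N+\kappa_k)t},\\
D_k\equiv4r_k\prod_{l\neq k}\left|\frac{\zeta_k+\zeta_l}{\zeta_k-\zeta_l}\right|^{\zeta_k/\zeta_l}.
\label{Dk}
\end{gather}
The numbers $D_k$ depend on the ellipsoid but not on the type. By Eq.~(\ref{E}), $2E/\omega^2=a_d+q-\sum_k\epsilon_k\ell_k$. Since $qe^{Nt}\to0$, we obtain
\begin{gather}
\frac{2E}{\omega^2}=a_d-e^{-Nt}\,[F(t)+o(1)],\label{Et}\\
F(t)\equiv\sum_k\epsilon_kD_k\,e^{-\kappa_kt}.\nonumber
\end{gather}

Suppose that there are points $0<t_n<\dots<t_1$ with
\begin{equation}
\operatorname{sgn}F(t_i)=(-1)^i\qquad(1\leq i\leq n).
\label{alt}
\end{equation}
Choose $t_0=3t_1$, and define $E_*$ by $2E_*/\omega^2=a_d+e^{-2Nt_1}$. For large $N$, Eq.~(\ref{Et}) shows that $E-E_*$ has the sign $(-1)^{i+1}$ at $t_i$ for $1\leq i\leq n$, and that it is negative at $t_0$. Beyond $t_0$ it becomes positive again, since $E\to+\infty$ as $c_0\to-\infty$. The curve thus contains at least $n+1$ tori of energy $E_*$.

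Because $v_0\neq0$, the variables $(c_0,w)$ are local coordinates. The strict inequalities at $t_0,\dots,t_n$ therefore persist under a small change of $w$ at fixed $c_0$. We may take $w$ rational, and the $n+1$ tori are then periodic.

\subsection{Number of tori}

It remains to satisfy Eq.~(\ref{alt}) and to bound the multiplicity from above.

\medskip
\textbf{Pairs.} If $\epsilon_k=-1$ for some $k$, take $\kappa_k=0$ and all the other $\kappa_l$ large. Then $F(1)<0$, which is Eq.~(\ref{alt}) with $n=1$. This produces a degenerate pair. By Rolle's theorem, a twistless torus lies between its members.

\medskip
\textbf{Families of $d$ tori.} Assume that the $D_k$ are distinct, and order them as $D_{k_1}<\dots<D_{k_{d-1}}$. Choose
\begin{equation}
\epsilon_{k_i}=(-1)^i,\qquad\kappa_{k_i}=L^{2i},\qquad t_i=L^{-2i-1}.
\end{equation}
As $L\to\infty$, we have $F(t_i)\to\sum_{j\leq i}(-1)^jD_{k_j}$. An alternating sum of strictly increasing positive numbers has the sign of its last term. For a sufficiently large fixed $L$, Eq.~(\ref{alt}) therefore holds with $n=d-1$, and we obtain $d$ degenerate tori.

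The assumption on the $D_k$ is generic. Each difference $D_k-D_l$ is analytic on the connected set $0<a_1<\dots<a_d$. It is not identically zero, because for $a_k=\eta^{d-k}$ and $\eta\to0$, Eq.~(\ref{Dk}) gives $D_k\sim16\,e^{2(k-1)}\eta^{d-k}$. The exceptional ellipsoids thus form a closed set of measure zero.

\medskip
\textbf{Finiteness.} On an iso-$w$ curve, $E$ is analytic and not constant, so a set of mutually degenerate tori is discrete. The actions (\ref{J}) are areas of a semialgebraic family of plane regions. Such areas are definable functions of the parameters in the structure $\mathbb R_{\mathrm{an,exp}}$ \cite{CLR}, which is o-minimal \cite{vdDM}. The $w_k$ are rational in the first derivatives of the actions, so they are definable too. In an o-minimal structure, the sets of a definable family have a uniformly bounded number of connected components. The multiplicity is therefore bounded independently of the axes, $\omega$, $E$, and $w$.

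\medskip
\noindent\textbf{Result 4.} \emph{Let $d\geq2$.}
\begin{itemize}
\item \emph{In every ellipsoid with distinct axes, the type $\epsilon_1=\dots=\epsilon_{d-1}=+1$ has neither degenerate nor twistless tori. Each of the other $2^{d-1}-1$ types has both.}
\item \emph{If the numbers (\ref{Dk}) are distinct, there are at least $d$ periodic tori with the same type, energy, and winding numbers, and with $d$ different periods. This holds on an open set of ellipsoids of full measure.}
\item \emph{The number of mutually degenerate tori is bounded by a constant that depends only on $d$.}
\end{itemize}

\section{Conclusions}

We expressed the frequencies of the ellipsoidal billiard with harmonic potential through the harmonic measures of its forbidden intervals. This gave an explicit equation for the displacement of the caustics at constant winding numbers. The full frequency map is injective and nonsingular on each type of motion, in every dimension. Degenerate trajectories arise only because the energy need not be monotonic along the iso-$w$ curves.

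In the plane, the sign of Eq.~(\ref{key}) settles the counting problem raised by the observation in Ref.~\cite{BRG}. Degenerate tori are rotational, come exactly in pairs, and exist precisely for $\beta_e<\beta<\beta_f$ and $w_*(\beta)<w<1/2$.

In higher dimensions the multiplicity is finite but reaches at least $d$. In particular, almost every triaxial ellipsoid has a degenerate triple. We have not determined the largest possible multiplicity for $d\geq3$, and our upper bound is not explicit.

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \textit{Mathematical Methods of Classical Mechanics}, 2nd ed. (Springer, New York, 1989), Appendix 8.

\bibitem{BerryTabor} M. V. Berry and M. Tabor, Closed orbits and the regular bound spectrum, Proc. R. Soc. London A \textbf{349}, 101 (1976).

\bibitem{PopovTopalov} G. Popov and P. Topalov, On the integral geometry of Liouville billiard tables, Commun. Math. Phys. \textbf{303}, 721 (2011); arXiv:0906.0451.

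\bibitem{Casas} P. S. Casas and R. Ram\'{\i}rez-Ros, The frequency map for billiards inside ellipsoids, SIAM J. Appl. Dyn. Syst. \textbf{10}, 278 (2011); arXiv:1004.5499.

\bibitem{DR} V. Dragovi\'c and M. Radnovi\'c, Periodic ellipsoidal billiard trajectories and extremal polynomials, Commun. Math. Phys. \textbf{372}, 183 (2019); arXiv:1804.02515.

\bibitem{BRG} B. Barrera, J. P. Ruz-Cuen, and J. C. Guti\'errez-Vega, Elliptic billiard with harmonic potential: Classical description, Phys. Rev. E \textbf{108}, 034205 (2023); arXiv:2403.08523.

\bibitem{Jacobi} C. G. J. Jacobi, \textit{Vorlesungen \"uber Dynamik} (Reimer, Berlin, 1884).

\bibitem{Wiersig} J. Wiersig, Ellipsoidal billiards with isotropic harmonic potentials, Int. J. Bifurcation Chaos \textbf{10}, 2075 (2000).

\bibitem{Fedorov} Yu. N. Fedorov, An ellipsoidal billiard with a quadratic potential, Funct. Anal. Appl. \textbf{35}, 199 (2001).

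\bibitem{Radnovic} M. Radnovi\'c, Topology of the elliptical billiard with the Hooke's potential, Theor. Appl. Mech. \textbf{42}, 1 (2015); arXiv:1508.01025.

\bibitem{JaudZhao} D. Jaud and L. Zhao, Geometric properties of integrable Kepler and Hooke billiards with conic section boundaries, arXiv:2312.05542.

\bibitem{DS} V. Dragovi\'c and V. Shramchenko, Isoharmonic deformations and constrained Schlesinger systems, arXiv:2112.04110.

\bibitem{GS} P. G. Grinevich and M. U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, Physica D \textbf{87}, 73 (1995).

\bibitem{AG} S. Abenda and P. G. Grinevich, Periodic billiard orbits on $n$-dimensional ellipsoids with impacts on confocal quadrics and isoperiodic deformations, arXiv:0903.1980.

\bibitem{Totik} V. Totik, Polynomial inverse images and polynomial inequalities, Acta Math. \textbf{187}, 139 (2001).

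\bibitem{BK} R. F. Bikbaev and S. B. Kuksin, On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever, Lett. Math. Phys. \textbf{28}, 115 (1993).

\bibitem{Dubrovin} B. A. Dubrovin, Hamiltonian formalism of Whitham-type hierarchies and topological Landau-Ginsburg models, Commun. Math. Phys. \textbf{145}, 195 (1992).

\bibitem{Ransford} T. Ransford, \textit{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).

\bibitem{Widom} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, Adv. Math. \textbf{3}, 127 (1969).

\bibitem{Kulpa} W. Kulpa, The Poincar\'e-Miranda theorem, Am. Math. Monthly \textbf{104}, 545 (1997).

\bibitem{CLR} G. Comte, J.-M. Lion, and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. \textbf{44}, 884 (2000).

\bibitem{vdDM} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. \textbf{85}, 19 (1994).

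\end{thebibliography}

\end{document}
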